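\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Early branching improves the lower bound\\ for classic online bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every deterministic online bin packing algorithm has an
asymptotic competitive ratio above $1.5427845$. The best previous lower
bound, due to Balogh, B\'ek\'esi, D\'osa, Epstein, and Levin, is
$1.5427809\ldots$. Our input uses a new sequence of small item sizes,
and it branches after every batch of small items. The resulting tree of
inputs is analyzed with weights and a divisibility argument. The same
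method raises the lower bound for randomized algorithms from
$248/161=1.5403726\ldots$ to above $1.5403764$.
\end{abstract}

\section{Introduction}

In bin packing, items with rational sizes in $(0,1]$ are to be assigned
to as few bins as possible, where a bin can hold a total size of at
most $1$. An online algorithm receives the items as a sequence, and it
has to choose the bin of each item irrevocably, knowing nothing about
the rest of the sequence.

We write $ALG(I)$ for the number of bins that an algorithm ALG uses on
an input $I$, and $OPT(I)$ for the smallest possible number. The
asymptotic competitive ratio of ALG is
\[
\lim_{M\to\infty}\ \sup\left\{\frac{ALG(I)}{OPT(I)} : OPT(I)\ge M\right\}.
\]
For a randomized algorithm, $ALG(I)$ is replaced by its expectation,
that is, the adversary is oblivious.

A long line of algorithms, including those of
\cite{LeeLee,RBLL,Seiden,HvS}, led to the algorithm Advanced Harmonic,
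whose ratio is at most $1.57829$ \cite{AH}. A recent preprint of Martin
\cite{Martin} reports a ratio below $1.578215$ for other parameters of
this algorithm. Our subject is lower bounds.

Yao \cite{Yao} obtained a lower bound of $\frac32$ from three batches
of items, with sizes just above $\frac17$, $\frac13$, and $\frac12$.
Brown \cite{Brown} and Liang \cite{Liang} placed further batches before
these, with sizes just above $\frac1{43},\frac1{1807},\ldots$ (the
reciprocals of Sylvester's numbers), and van Vliet \cite{Vliet} showed
that this input yields about $1.54015$. Balogh, B\'ek\'esi, and
Galambos \cite{BBG} used $\frac1{49},\frac1{343},\ldots$ instead, and
obtained $\frac{248}{161}=1.5403726\ldots$. In these constructions the
sizes do not depend on the algorithm, and the bounds apply to
randomized algorithms too (see Chandra \cite{Chandra} for the first
result of this kind). We are not aware of a larger bound for randomized
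algorithms.

For deterministic algorithms, Balogh, B\'ek\'esi, D\'osa, Epstein, and
Levin \cite{BBDEL} proved a lower bound of
\[
\frac{1363-\sqrt{1387369}}{120}=1.5427809\ldots,
\]
which has been the best one since 2018. They kept the powers of
$\frac17$ and redesigned the last part of the input, which we call the
\emph{ending}. It consists of items close to $\frac17$ whose exact
sizes are chosen adaptively, followed by one of three continuations.
Martin \cite{Martin} showed that this bound cannot be increased by
adding batches with sizes outside $(\frac12,0.6482]$ while keeping the
original batches. That preprint also reports computations on many
variants, including other small sizes and branching among the small
items, none of which gave a larger value.

We prove a lower bound above $1.54278453$ for deterministic algorithms
(Theorem~\ref{main}), and a lower bound above $1.5403764$ for
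randomized algorithms (Theorem~\ref{rand}). The numerical gains are
small, about $3.6\cdot10^{-6}$ and $3.8\cdot 10^{-6}$. They show that
neither of the previous bounds is the optimal ratio, and that the
powers of $\frac17$, which both bounds rely on, are not the best way to
start an input.

\paragraph{New features of the construction.}
Items just above $\frac12$, $\frac13$, $\frac17$, and $\frac1{49}$
leave a space of almost $\frac1{294}$ in a bin. The next size should
therefore be just above $\frac1q$ for some $q>294$, and the adversary
would like $q$ to be small. The earlier choice $q=343$ is the first
multiple of $49$ in this range. Divisibility is useful because it
forces every bin of the algorithm to waste nearly the space of one
such item.

We obtain the same effect with
\[
q=301=6\cdot49+7
\]
by letting the two summands come from two different branches. After
the items just above $\frac1{301}$, the input either proceeds to the
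items just above $\frac1{49}$, or skips them and proceeds at once to a
shorter copy of the ending. In each branch separately, the algorithm
can fill a bin almost completely. When the two branches are counted
together with suitable weights, however, the bin loses the full weight
of one item (Lemma~\ref{price}). Repeating this step gives the
denominators $7\cdot7,\ 7\cdot43,\ 7\cdot1807,\ldots$, with a copy of
the ending after every batch.

The new ingredients are this tree of inputs, its weights, and the bound
on the prices of its bins. The ending is that of \cite{BBDEL}, with
simpler perturbations of the sizes. Its offline packings, the
multipliers in Lemma~\ref{ending}, and the idea of pricing a bin over
all branches together are also taken from \cite{BBDEL}. Adaptive sizes
were developed for bin packing with cardinality constraints (see
\cite{card} and the references there). Branching was used for batched
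bin packing in \cite{batched}, and weights were used for lower bounds
in \cite{Vliet,BDE}. We include proofs of everything that we use.

\section{The input}\label{input}

Let $s_1=7$ and $s_{j+1}=s_j(s_j-1)+1$, so that $s_2=43$ and
$s_3=1807$. Define
\[
q_j=7s_j \qquad\text{and}\qquad Q_j=7(s_j-1).
\]
The first values of $q_j$ are $49$, $301$, $12649$, and those of $Q_j$
are $42$, $294$, $12642$. The definitions give
\begin{equation}\label{rec}
Q_{j+1}=s_jQ_j=(s_j-1)q_j,\qquad
q_{j+1}=(s_j-1)q_j+7,\qquad
\frac1{q_j}=\frac1{Q_j}-\frac1{Q_{j+1}} .
\end{equation}

Fix a deterministic online algorithm ALG and positive integers $t$ and
$M$. Let
\[
\eps=\frac1{(t+1)Q_{t+1}},\qquad N=2MQ_t,\qquad
n_j=\frac{42N}{Q_j}\quad(1\le j\le t).
\]
Since $Q_j$ divides $Q_t$, every $n_j$ is a multiple of $84$.

\paragraph{The trunk.}
A $C_j$--item has size $\frac1{q_j}+\eps$, and we call $\frac1{q_j}$
its \emph{nominal size}. The trunk consists of $t$ batches, for
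$j=t,t-1,\ldots,1$ in this order, where batch $j$ consists of $N$
$C_j$--items. After batch $j$, the adversary may stop, present the next
batch (if $j>1$), or leave the trunk for good and present the ending
$E_j$. See Figure~\ref{tree}.

\begin{figure}[ht]
\[
\begin{array}{ccccccccc}
C_t&\to&\cdots&\to&C_3&\to&C_2&\to&C_1\\
\downarrow&&&&\downarrow&&\downarrow&&\downarrow\\
E_t&&&&E_3&&E_2&&E_1
\end{array}
\qquad\qquad
E_j:\
\begin{array}{ccccc}
&\nearrow&B_{11}&&\\
A&\to&B_{21}&\to&B_{22}\\
&\searrow&B_{31}&\to&B_{32}
\end{array}
\]
\caption{The tree of inputs (left) and one ending (right). An input is
a directed path from $C_t$ to any batch.\label{tree}}
\end{figure}

\paragraph{The endings.}
Fix $j$ and write $n=n_j$. The ending $E_j$ starts with a batch of $n$
$A$--items, whose sizes are in $(\frac17,\frac17+\frac\eps5]$. An
$A$--item is \emph{large} if ALG packs it into an empty bin, and
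otherwise it is \emph{small}. The sizes are chosen so that, for some
$\gamma\in(0,\frac\eps5]$, small $A$--items have sizes at most
$\frac17+\gamma$ and large $A$--items have sizes at least
$\frac17+5\gamma$ (see Lemma~\ref{adapt}).

Let $L$ be the number of large $A$--items, and let
$m=12\lceil L/12\rceil$. Then $L\le m\le n$ and $m-L\le11$. The
$A$--items may be followed by one of the three continuations in the
table below, and the input may be stopped after any batch.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|cc|cc}
\text{continuation}&\text{first}&\multicolumn{2}{c|}{\text{second}}&
\multicolumn{2}{c}{\text{third}}\\ \hline
\text{batch}&B_{11}&B_{21}&B_{22}&B_{31}&B_{32}\\
\text{item size}&\frac12+\gamma&\frac13+\gamma&\frac12+\gamma&
\frac5{14}-2\gamma&\frac12+\gamma\\
\text{number of items}&\frac n3&n&n&\frac{7n-7m}6&\frac{7n-5m}6
\end{array}
\]
The items of these five batches are called $B$--items. As
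$\gamma<\frac1{84}$, they are all larger than $\frac13$. The values
$\gamma$, $L$, and $m$ are defined separately for every ending.

The next lemma is the adaptive construction of \cite{card}, in the
form needed here.

\begin{lemma}\label{adapt}
In every ending, the adversary can choose the sizes of the $A$--items
so that a value $\gamma$ with the stated properties exists.
\end{lemma}
\begin{proof}
The adversary keeps two integers $x<y$, where initially $x=0$ and
$y=2^n$. To present an item, it sets $e=\frac{x+y}2$ and uses the size
$\frac17+\eps\cdot5^{-e}$. If the item turns out to be large, it sets
$x=e$, and otherwise it sets $y=e$. Every step halves $y-x$, so $e$ is
always a positive integer, and $y=x+1$ after $n$ steps. The value $x$
never decreases and $y$ never increases. Hence, for their final values,
every large item has $e\le y-1$ and every small item has $e\ge y$. We
take $\gamma=\eps\cdot5^{-y}$.
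\end{proof}

As ALG is deterministic and online, it now determines all the items of
the tree and the bin of each of them.

\section{Bounds on the optimal costs}

Let $OPT_j$ be the optimal cost of the input that stops after the
$C_j$--items. We split this input into $n_j$ \emph{bundles}, each
having $Q_j/42$ items of every one of the batches $t,\ldots,j$. The
number $Q_j/42$ is a positive integer by (\ref{rec}).

\begin{lemma}\label{opt1}
The total size of a bundle is at most $\frac1{42}-\eps$, and
$OPT_j\le\frac{n_j}{42}=\frac N{Q_j}$.
\end{lemma}
\begin{proof}
By (\ref{rec}) and the choice of $\eps$,
\[
\sum_{i=j}^t\left(\frac1{q_i}+\eps\right)\le
\frac1{Q_j}-\frac1{Q_{t+1}}+t\eps=\frac1{Q_j}-\eps .
\]
Multiplying by $Q_j/42\ge1$ proves the first claim. The second one
follows by packing $42$ bundles into each bin.
\end{proof}

For a fixed ending $E_j$, let $OPT_A$ and $OPT_{ab}$ be the optimal
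costs of the inputs that stop after its $A$--items and after its
$B_{ab}$--items, respectively.

\begin{lemma}\label{opt2}
With $n=n_j$, we have
\begin{gather*}
OPT_A\le\frac n6,\qquad OPT_{11}\le\frac n3,\qquad
OPT_{21}\le\frac n2,\qquad OPT_{22}\le n,\\
OPT_{31}\le\frac{7n-5m}{12},\qquad OPT_{32}\le\frac{7n-5m}6 .
\end{gather*}
\end{lemma}
\begin{proof}
There are $n$ bundles and $n$ $A$--items. A bundle together with an
$A$--item is called a \emph{pair}. The size of a pair is at most
$\frac16-\frac{4\eps}5\le\frac16-4\gamma$. Thus, each of the following
sets fits into a bin: six pairs; three pairs and a $B_{11}$--item; two
pairs and two $B_{21}$--items; one pair, a $B_{21}$--item, and a
$B_{22}$--item. This gives the first four bounds.

For the third continuation, mark $m$ of the $A$--items, including all
the large ones. We form the following groups.
\begin{itemize}
\item There are $\frac m3$ groups of three marked $A$--items and three
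bundles. The size of such a group is at most $\frac12-12\gamma$.
\item There are $n-m$ groups of one unmarked $A$--item and one
$B_{31}$--item. The size of such a group is at most
$\frac17+\gamma+\frac5{14}-2\gamma=\frac12-\gamma$.
\item There are $\frac{n-m}6$ groups of six bundles and one
$B_{31}$--item. The size of such a group is below $\frac12-2\gamma$.
\end{itemize}
These groups contain all the bundles, $A$--items, and $B_{31}$--items.
Their number is $\frac{7n-5m}6$, which is even, and each of them has
size at most $\frac12-\gamma$. Packing two groups per bin proves the
bound on $OPT_{31}$. Packing every group with one $B_{32}$--item proves
the bound on $OPT_{32}$.
\end{proof}

Every input of the tree contains the $C_t$--items, so its optimal cost
is at least $N/q_t\ge M$. Consequently, if $r$ is larger than the
asymptotic competitive ratio of ALG and $M$ is sufficiently large, then
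\begin{equation}\label{comp}
ALG(I)\le r\cdot OPT(I)\qquad\text{for every input $I$ of the tree.}
\end{equation}

\section{An analysis using weights}

We first bound from above the weight that a bin opened in the trunk can
collect over the entire tree. We then show that a competitive algorithm
must pack many items of every ending into such bins, and compare the
two estimates.

\paragraph{The weights of the items.}
A $C_j$--item has weight $w_j$, and every item of $E_j$ has weight
$u_j$, where
\[
w_1=1,\qquad w_{j+1}=\frac{w_j}{s_j-1},\qquad\qquad
u_1=7,\qquad u_j=w_j\quad(j\ge2).
\]
Thus, $w_2=\frac16$, $w_3=\frac1{252}$, and $w_4=\frac1{455112}$. We
need two properties. First, for $i\le j$, both $w_i$ and $u_i$ are
integer multiples of $w_j$. Second,
\begin{equation}\label{dens}
q_jw_j=7\sum_{i=1}^ju_i .
\end{equation}
Indeed, both sides equal $49$ for $j=1$, and (\ref{rec}) gives
$q_{j+1}w_{j+1}=q_jw_j+7u_{j+1}$.

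\paragraph{Types and prices of bins.}
A bin of ALG has \emph{type} $j$ if its first item is a $C_j$--item.
Let $\nu_j$ be the number of bins of type $j$. Then
$\Delta_j=\sum_{i=j}^t\nu_i$ is the cost of ALG after the $C_j$--items.
The \emph{price} of a bin of type $j$ is the total weight of the items
of the tree that ALG packs into it. All branches are included, and
every item is counted once.

Consider an ending $E_i$ and a bin $D$ that is non-empty after the
$A$--items of $E_i$. Let $\ell_i(D)$ be the total nominal size of the
trunk items in $D$ at that time, which is zero if $D$ was opened by an
$A$--item. Let $v_i(D)$ be the number of items of $E_i$ packed into
$D$, that is, the number of its $A$--items plus the numbers of its
$B$--items in the three continuations.

\paragraph{Bounding the prices.}
The next lemma says that an ending, with all its continuations
together, behaves like a single batch of items larger than $\frac17$.

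\begin{lemma}\label{seventh}
If $D$ is non-empty after the $A$--items of $E_i$, then
$\ell_i(D)+\frac{v_i(D)}7<1$. In particular, $v_i(D)\le6$ if $D$ was
opened by an $A$--item.
\end{lemma}
\begin{proof}
Let $k$ be the number of $A$--items of $E_i$ in $D$, let
$\lambda=\ell_i(D)+\frac k7$, and let $b=v_i(D)-k$. We have to show
that $\lambda<1-\frac b7$. The first item of $D$ is a trunk item or a
large $A$--item, and $\eps\ge5\gamma$. Therefore, the total size in $D$
after the $A$--items is at least $\lambda+5\gamma$.

The bin receives at most one $B$--item in the first continuation, and
at most two in each of the other ones. So $b\le5$, and the cases are as
follows.
\begin{itemize}
\item If $b=0$, we use $\lambda+5\gamma\le1$.
\item If $b\in\{1,2\}$, some $B$--item fits into $D$, and so
$\lambda<\frac23<\frac57$.
\item If $b=3$, then $D$ receives a $B_{11}$--item or two $B$--items of
one continuation, and so $\lambda<\frac12<\frac47$.
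\item If $b=4$, then $D$ receives two $B$--items of one continuation,
and so $\lambda<\frac13<\frac37$.
\item If $b=5$, then $D$ receives two $B$--items of the third
continuation. Hence $\lambda+5\gamma+2(\frac5{14}-2\gamma)\le1$, and so
$\lambda<\frac27$.
\end{itemize}
In every case $\lambda<1-\frac b7$.
\end{proof}

\begin{lemma}\label{price}
The price of a bin of type $j$ is at most $W_j=(q_j-1)w_j$.
\end{lemma}
\begin{proof}
Let $D$ be a bin of type $j$, and let $c_h$ be the number of
$C_h$--items packed into it, for $1\le h\le j$. The bin exists only in
the endings $E_i$ with $i\le j$, and for these we have
$\ell_i(D)=\sum_{h=i}^jc_h/q_h$. By (\ref{dens}),
\[
\sum_{h=1}^jc_hw_h=7\sum_{h=1}^j\frac{c_h}{q_h}\sum_{i=1}^hu_i
=7\sum_{i=1}^ju_i\,\ell_i(D).
\]
By Lemma~\ref{seventh} and (\ref{dens}), the price of $D$ is therefore
\[
\sum_{h=1}^jc_hw_h+\sum_{i=1}^ju_i\,v_i(D)
=7\sum_{i=1}^ju_i\left(\ell_i(D)+\frac{v_i(D)}7\right)
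<7\sum_{i=1}^ju_i=q_jw_j .
\]
The left hand side is an integer multiple of $w_j$ and the inequality
is strict, so the price is at most $(q_j-1)w_j$.
\end{proof}

Let $V_j$ be the sum of $v_j(D)$ over the $\Delta_j$ bins that exist
when $E_j$ starts. The bins of types $1,\ldots,t$ contain all the trunk
items, and $V_j$ items of each ending $E_j$. Adding up their prices and
letting $W_0=0$, we get
\begin{equation}\label{total}
N\sum_{j=1}^tw_j+\sum_{j=1}^tu_jV_j\ \le\ \sum_{j=1}^tW_j\nu_j
\ =\ \sum_{j=1}^t(W_j-W_{j-1})\Delta_j .
\end{equation}

\paragraph{The contribution of one ending.}
Given $r$, define
\[
d_j=\frac{r\,n_j}{42}-\Delta_j=\frac{rN}{Q_j}-\Delta_j .
\]

\begin{lemma}\label{ending}
Assume that (\ref{comp}) holds for some $r\in[1,2]$, and let
$g=\frac{17}3-\frac{109}{28}r+\frac5{28}r^2$. Then
\begin{equation}\label{demand}
d_j\ge0\qquad\text{and}\qquad V_j\ge g\,n_j-\frac{48}7d_j-9
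\qquad(1\le j\le t).
\end{equation}
\end{lemma}
\begin{proof}
The first inequality follows from Lemma~\ref{opt1}. For the second one,
fix $j$ and omit it from the notation. Let $\nu_{ab}$ be the number of
bins opened by the $B_{ab}$--items of the ending, and let
\[
K=\nu_{11}+2\nu_{21}+\nu_{22}+2\nu_{31}+\nu_{32}.
\]
The number of items of the ending is
$n+\frac n3+2n+\frac{7n-7m}6+\frac{7n-5m}6=\frac{17n}3-2m$. Each of the
$L$ bins opened by $A$--items receives at most six of them, by
Lemma~\ref{seventh}. A bin opened by a $B_{21}$--item or by a
$B_{31}$--item receives at most two, and a bin opened by another
$B$--item receives one. Thus,
\begin{equation}\label{count}
\frac{17n}3-2m\le V+6L+K .
\end{equation}

By (\ref{comp}) and Lemma~\ref{opt2}, the six stopping points of the
ending give
\begin{align*}
\Delta+L&\le\frac{rn}6, &
\Delta+L+\nu_{11}&\le\frac{rn}3,\\
\Delta+L+\nu_{21}&\le\frac{rn}2, &
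\Delta+L+\nu_{21}+\nu_{22}&\le rn,\\
\Delta+L+\nu_{31}&\le\frac{r(7n-5m)}{12}, &
\Delta+L+\nu_{31}+\nu_{32}&\le\frac{r(7n-5m)}6 .
\end{align*}
Let $z=3-\frac54r$, so that $\frac12\le z\le\frac74$. We multiply the
first inequality by $z$ and add the other five, which yields
\[
(5+z)(\Delta+L)+K\le r\left(\frac z6+\frac{43}{12}\right)n-\frac54rm .
\]
We use this to eliminate $K$ from (\ref{count}). As $2-\frac54r=z-1$,
the result is
\[
V\ge(5+z)\Delta+
\left(\frac{17}3-r\left(\frac z6+\frac{43}{12}\right)\right)n
-(z-1)(m-L).
\]
Here $(z-1)(m-L)\le\frac34\cdot11<9$. Substituting
$\Delta=\frac{rn}{42}-d$, we obtain
\[
V\ge\left(\frac{17}3-r\left(\frac z7+\frac{97}{28}\right)\right)n
-(5+z)d-9 .
\]
The coefficient of $n$ is $g$. The claim follows since $d\ge0$ and
$5+z\le\frac{27}4<\frac{48}7$.
\end{proof}

\paragraph{From the prices to the lower bound.}
The trunk enters the final bound through a single constant, the
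weighted average of its nominal sizes:
\[
\tau=\frac{\sum_{j\ge1}w_j/q_j}{\sum_{j\ge1}w_j}.
\]
The numerator exceeds
$\frac1{49}+\frac1{1806}+\frac1{3187548}>0.0209621868$. Since
$w_5<10^{-12}$ and $w_{j+1}\le w_j/6$, the denominator is below
$1+\frac16+\frac1{252}+\frac1{455112}+2\cdot10^{-12}<1.170637118$. It
follows that
\begin{equation}\label{tau}
\tau>0.01790664 .
\end{equation}

\begin{lemma}\label{trunk}
Let $r>0$ and $g$ be real numbers such that (\ref{total}) and
(\ref{demand}) hold for every $t$ and all sufficiently large $M$. Then
$1+6g\le(1-\tau)r$.
\end{lemma}
\begin{proof}
We have $W_j-W_{j-1}\ge\frac{48}7u_j$ for all $j$. For $j=1$ both sides
are $48$, and for $j\ge2$, (\ref{dens}) gives
$W_j-W_{j-1}=7u_j+w_{j-1}-w_j>7u_j$. Hence, when we substitute
(\ref{demand}) and $\Delta_j=rN/Q_j-d_j$ into (\ref{total}), the terms
with $d_j$ can be dropped. This leaves
\begin{equation}\label{comb}
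N\sum_{j=1}^tw_j+g\sum_{j=1}^tu_jn_j-9\sum_{j=1}^tu_j
\le rN\sum_{j=1}^t\frac{W_j-W_{j-1}}{Q_j}.
\end{equation}

Let $P_t=\sum_{j=1}^tw_j$ and $T_t=\sum_{j=1}^tw_j/q_j$. We have
$u_1n_1=7N=6N(w_1+w_2)$, and $u_jn_j=6Nw_j/(s_j-1)=6Nw_{j+1}$ for
$j\ge2$. So $\sum_{j=1}^tu_jn_j=6NP_{t+1}$. Summation by parts and
(\ref{rec}) give
\[
\sum_{j=1}^t\frac{W_j-W_{j-1}}{Q_j}
=\sum_{j=1}^t\frac{W_j}{q_j}+\frac{W_t}{Q_{t+1}}
\le P_t-T_t+\frac{q_tw_t}{Q_{t+1}}=P_{t+1}-T_t .
\]
Dividing (\ref{comb}) by $N$ and letting $M$ tend to infinity, we find
that
\[
P_t+6gP_{t+1}\le r(P_{t+1}-T_t).
\]
It remains to let $t$ tend to infinity and to divide by
$\sum_{j\ge1}w_j$.
\end{proof}

\begin{theorem}\label{main}
The asymptotic competitive ratio $R$ of any deterministic online bin
packing algorithm satisfies
\[
R\ \ge\ \frac{341-14\tau-\sqrt{(341-14\tau)^2-29400}}{30}\ >\ 1.54278453 .
\]
\end{theorem}
\begin{proof}
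Clearly $R\ge1$, and we may assume that $R<2$. Let $r\in(R,2]$. Then
(\ref{comp}) holds for all sufficiently large $M$, and
Lemmas~\ref{ending} and~\ref{trunk} give
$35-\frac{327}{14}r+\frac{15}{14}r^2\le(1-\tau)r$. Equivalently,
\[
15r^2-(341-14\tau)r+490\le0 .
\]
Thus, $r$ is at least the smaller root of this quadratic polynomial.
Letting $r$ decrease to $R$ proves the first inequality.

By (\ref{tau}), for $r\ge0$ the polynomial is at least
$15r^2-340.74930704\,r+490$. The latter function is decreasing on
$[0,2]$, and it is positive at $r=1.54278453$, where
$15r^2+490>525.702761$ and $340.74930704\,r<525.702760$. This proves
the second inequality.
\end{proof}

\paragraph{Randomized algorithms.}
The sizes in the trunk do not depend on the algorithm. By using Yao's
three batches as the ending, we get a tree that is fixed in advance.

\begin{theorem}\label{rand}
The asymptotic competitive ratio $R$ of any randomized online bin
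packing algorithm satisfies
\[
R\ \ge\ \frac{217}{141-7\tau}\ >\ 1.5403764 .
\]
\end{theorem}
\begin{proof}
Keep the trunk, and let $\gamma=\frac\eps5$. The ending $E_j$ now
consists of $n_j$ $A$--items of size $\frac17+\gamma$, followed only by
the second continuation. The bounds on $OPT_j$, $OPT_A$, $OPT_{21}$,
and $OPT_{22}$ hold with the same proofs. We give every $B$--item of
$E_j$ the weight $2u_j$, and accordingly we count it twice in $v_j(D)$.

Fix an outcome of the random choices, so that the algorithm becomes
deterministic. Lemma~\ref{seventh} remains true. Indeed, in the
notation of its proof, a bin with no $B$--item has $\lambda<1$, a bin
with one has $\lambda<\frac23<1-\frac27$, and a bin with two has
$\lambda<\frac13<1-\frac47$. Hence Lemma~\ref{price} and (\ref{total})
hold as well. Consider one ending, and let $L$ be the number of bins
opened by its $A$--items. Counting its items as in (\ref{count}), with
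every $B$--item counted twice, gives
\[
5n\le V+6L+4\nu_{21}+2\nu_{22}.
\]
This inequality and (\ref{total}) are linear, so they also hold for the
expectations. From now on, every quantity that depends on the algorithm
stands for its expectation.

Let $r>R$, and let $M$ be sufficiently large. Then $d_j\ge0$ for all
$j$, and in every ending
\[
\Delta+L\le\frac{rn}6,\qquad \Delta+L+\nu_{21}\le\frac{rn}2,\qquad
\Delta+L+\nu_{21}+\nu_{22}\le rn .
\]
Twice the sum of these inequalities is
$6\Delta+6L+4\nu_{21}+2\nu_{22}\le\frac{10}3rn$. Therefore,
\[
V\ge6\Delta+5n-\frac{10}3rn=\left(5-\frac{67}{21}r\right)n-6d ,
\]
and (\ref{demand}) holds with $g=5-\frac{67}{21}r$. Lemma~\ref{trunk}
gives $31-\frac{134}7r\le(1-\tau)r$, that is,
$r\ge\frac{217}{141-7\tau}$. The theorem follows by letting $r$
decrease to $R$ and using (\ref{tau}).
\end{proof}

\begin{remark}
The trunk of \cite{BBG,BBDEL} corresponds to $q_j=7^{j+1}$ and
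$w_j=7^{1-j}$, for which the weighted average of the nominal sizes is
$\frac1{56}=0.017857\ldots$. With this value in place of $\tau$, the
formulas of Theorems~\ref{main} and~\ref{rand} become exactly
$\frac{1363-\sqrt{1387369}}{120}$ and $\frac{248}{161}$. Both
improvements thus come from the inequality $\tau>\frac1{56}$. We do not
claim that our trunk is the best possible one.
\end{remark}

\end{document}
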